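\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cone}{Cone}

\title{Grothendieck hearts of torsion pairs:\\ a short proof by finite subsums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parra and Saor\'in proved that the Happel--Reiten--Smal\o\ heart of a torsion pair $(\cT,\cF)$ in a Grothendieck category is a Grothendieck category if and only if $\cF$ is closed under direct limits. We give a short, elementary proof of both implications. A single lemma on truncating complexes yields both a generator and the axiom AB5. The proof uses no transfinite induction, derived direct limits, purity or enhancements.
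\end{abstract}

\section{Introduction}

Let $\cG$ be a Grothendieck category and $(\cT,\cF)$ a torsion pair in $\cG$, with torsion radical $t$. By \cite{HRS}, the classes
\[
\cU=\{X\in\cD^{\le0}(\cG): H^0X\in\cT\},\qquad
\cW=\{X\in\cD^{\ge-1}(\cG): H^{-1}X\in\cF\}
\]
form a t-structure on $\cD(\cG)$. Let $\cH=\cU\cap\cW$ be its heart.

\begin{theorem}[Parra--Saor\'in \cite{PS1,PS2}]
The following are equivalent.
\begin{enumerate}
\item[(1)] $\cH$ is a Grothendieck category.
\item[(2)] $\cH$ is AB5, that is, it is cocomplete and has exact direct limits.
\item[(3)] $\cF$ is closed under direct limits in $\cG$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
The problem goes back to Colpi, Gregorio and Mantese \cite{CGM}. Parra and Saor\'in proved $(1)\Leftrightarrow(2)\Rightarrow(3)$ in \cite[Theorem~4.8]{PS1}, and $(3)\Rightarrow(1)$ in \cite[Theorem~1.2]{PS2}. For the last implication they reduce to continuous well-ordered direct systems in $\cH$. They lift these to complexes by transfinite induction, using injective resolutions, and then apply \cite[Lemma~4.4 and Theorem~4.8]{PS1}. In \cite{PS3} they reprove $(1)\Rightarrow(3)$ using pure-injectivity.

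General criteria for a heart to be Grothendieck are due to Lurie \cite[Remark~1.3.5.23]{Lu}, to Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV}, and to Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS}. They use, respectively, $\infty$-categories, derivators and model categories, and functor categories and purity.

The most elementary previous treatments of AB5 for tilted hearts that we know are the following two. Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'i\v{c}ek and Vit\'oria \cite[Section~4]{ALSV} compute derived direct limits by the bar complex, study their behaviour under tilting, and decompose a direct system into its torsion and torsion-free parts. Argud\'in-Monroy and Parra \cite{AP} use a criterion for exactness of colimits in terms of Ext groups of diagrams. Both methods concern exactness, and a generator needs a separate argument.

\paragraph{What is new.}
The theorem is known; our contribution is the proof. The obstacle in $(3)\Rightarrow(1)$ is that a direct system in $\cH$ does not come as a direct system of complexes. We avoid it by deducing AB5 from the following statement:
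\begin{quote}
\emph{The kernel of a morphism $\bigoplus_i X_i\to Y$ in $\cH$ is the sum of the kernels of its restrictions to finite subsums.}
\end{quote}
The components $X_i\to Y$ satisfy no compatibility conditions, so they can be lifted to chain maps independently. The finite subsums then form a direct system of complexes automatically. The statement follows from the same short lemma that produces a generator, so AB5 needs no machinery of its own. In particular, the proof of $(3)\Rightarrow(1)$ never lifts or resolves a direct system in $\cH$. The converse takes one paragraph.

The idea of generating a heart by truncations of small objects is not new (compare \cite{Lu,SSV}). Neither is the observation that (3) makes $t$ commute with direct limits (see \cite{PS1}). The direct summands $R_j$ in (D) below are a standard device from the theory of purity.

\section{Standard facts}

Nothing in this section assumes (1), (2) or (3).

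\paragraph{(A) Torsion pairs.}
The class $\cT$ is closed under quotients and coproducts, and $\cF$ is closed under subobjects. The class $\cF$ is also closed under coproducts. Indeed, if $F_i\in\cF$, then all projections vanish on $t(\bigoplus F_i)$. So this subobject meets every finite subsum trivially, and it is zero by AB5 in $\cG$.

\paragraph{(B) The heart.}
The category $\cH$ is abelian, and its short exact sequences are given by the distinguished triangles with all three terms in $\cH$ \cite[Th\'eor\`eme~1.3.6]{BBD}. Coproducts in $\cD(\cG)$ are computed termwise \cite[\S1]{BN} and commute with cohomology. By (A), $\cH$ is closed under them, so $\cH$ is cocomplete.

\paragraph{(C) Truncation and kernels.}
For a complex $C$, let $\tau C$ be the subcomplex
\[
\cdots\longrightarrow C^{-2}\longrightarrow C^{-1}\longrightarrow
\ker\bigl(Z^0C\to H^0C/tH^0C\bigr)\longrightarrow0\longrightarrow\cdots,
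\]
where $Z^0C$ is the object of $0$-cocycles. This defines a functor on complexes. Since $\tau C\in\cU$ and $C/\tau C\in\cW[-1]$, it computes the truncation of the t-structure. If $C\in\cW$, then $\tau C\in\cH$.

Let $f\colon X\to Y$ be a chain map between complexes in $\cH$. Put $\Fib(f)=\Cone(f)[-1]$, so that $\Fib(f)^n=X^n\oplus Y^{n-1}$. The triangle $Y[-1]\to\Fib(f)\to X\to Y$ shows that $\Fib(f)\in\cW$. The kernel of $f$ in $\cH$ is
\[
\tau\Fib(f)\longrightarrow X,
\]
because $\Hom(M,Y[-1])=0$ and $\Hom(M,\tau\Fib(f))=\Hom(M,\Fib(f))$ for all $M\in\cH$.

\paragraph{(D) Direct limits.}
Let $(X_i,\varphi_{ji})$ be a direct system in a cocomplete abelian category, and let $e_i$ be the coproduct inclusions. By the construction of colimits,
\[
R=\ker\Bigl(\bigoplus_i X_i\to\varinjlim X_i\Bigr)
\]
is the sum of the images of the maps $e_i-e_j\varphi_{ji}$ for $i\le j$. Hence $R$ is a quotient of a coproduct of objects $X_i$. It is also the sum of the directed family of subobjects
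\[
R_j=\ker\Bigl((\varphi_{ji})_i\colon\bigoplus_{i\le j}X_i\to X_j\Bigr).
\]
The last map is a split epimorphism, so each $R_j$ is a direct summand of $\bigoplus_iX_i$.

\paragraph{(E) The axiom AB5.}
A cocomplete abelian category has exact direct limits if and only if
\begin{equation}\label{ab5}
\Bigl(\sum_i A_i\Bigr)\cap B=\sum_i(A_i\cap B) \tag{$*$}
\end{equation}
for every object $A$, every directed family of subobjects $A_i\subseteq A$, and every subobject $B\subseteq A$ \cite[Proposition~V.1.1]{St}. This identity is Grothendieck's original definition of AB5 \cite[\S1.5]{Gr}.

\section{The proof}

\begin{lemma}
Assume that $\cF$ is closed under direct limits. Let a complex $C\in\cW$ be the directed union of subcomplexes $C_j\in\cW$. Then $\bigoplus_j\tau C_j\to\tau C$ is an epimorphism in $\cH$.
\end{lemma}

\begin{proof}
For a direct system $(X_j)$ in $\cG$, the direct limit of the sequences $0\to tX_j\to X_j\to X_j/tX_j\to0$ is exact, with first term in $\cT$ and last term in $\cF$. So $t$ commutes with direct limits. Kernels and cokernels in $\cG$ do too, hence $\tau C=\varinjlim\tau C_j$ as complexes. We obtain an exact sequence of complexes
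\[
0\longrightarrow N\longrightarrow\bigoplus_j\tau C_j\overset{p}{\longrightarrow}\tau C\longrightarrow0 .
\]
For every $n$, the map $H^n(p)$ is the canonical epimorphism $\bigoplus_j H^n(\tau C_j)\to\varinjlim H^n(\tau C_j)$. Therefore $H^nN=\ker H^n(p)$.

This kernel is zero for $n\ne-1,0$. For $n=-1$ it is a subobject of a coproduct of objects of $\cF$. For $n=0$ it is, by (D), a quotient of a coproduct of objects of $\cT$. Thus $N\in\cH$ by (A), and the sequence is exact in $\cH$ by (B).
\end{proof}

\begin{proof}[Proof of the Theorem]
The implication $(1)\Rightarrow(2)$ holds by definition.

\medskip\noindent
\textbf{$(3)\Rightarrow(1)$: generators.}
Fix a generator $G$ of $\cG$. Call a complex \emph{small} if it is concentrated in degrees $-1,0$ and both terms are quotients of finite powers of $G$. Since $\cG$ is well-powered, the small complexes form a set up to isomorphism.

By the usual truncations, any object of $\cH$ is represented by a two-term complex $M=(d\colon M^{-1}\to M^0)$. We have $\tau M=M$, and every subcomplex of $M$ lies in $\cW$ because $\cF$ is closed under subobjects. The small subcomplexes of $M$ are closed under finite sums. They include $(\im u\to\im du)$ for every $u\colon G\to M^{-1}$, and $(0\to\im v)$ for every $v\colon G\to M^0$. So $M$ is their directed union. By the Lemma, $M$ is a quotient in $\cH$ of a coproduct of objects $\tau S$ with $S\in\cW$ small. These objects therefore give a set of generators of $\cH$.

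\medskip\noindent
\textbf{$(3)\Rightarrow(1)$: the axiom AB5.}
Let $f\colon X=\bigoplus_{i\in I}X_i\to Y$ be a morphism in $\cH$. For finite $J\subseteq I$, let $f_J$ be its restriction to $\bigoplus_{i\in J}X_i$. Each component of $f$ is a fraction $X_i\leftarrow X_i'\to Y$ whose left arrow is a quasi-isomorphism. Replacing each $X_i$ by $X_i'$, we may assume that $f$ is a chain map.

The complex $\Fib(f)$ is then the directed union of its subcomplexes $\Fib(f_J)$, and all of these lie in $\cW$. By the Lemma and (C), the map $\bigoplus_J\ker f_J\to\ker f$ is an epimorphism in $\cH$. That is, as subobjects of $X$ in $\cH$,
\begin{equation}\label{fin}
\ker f=\sum_{J\text{ finite}}\ker f_J. \tag{$**$}
\end{equation}

Now let $(A_i)_{i\in I}$ be a directed family of subobjects of $A\in\cH$, and let $B\subseteq A$. Let $\sigma\colon\bigoplus_iA_i\to A$ be the sum map, and let $f$ be its composite with $A\to A/B$. Taking images under $\sigma$ in \eqref{fin} gives
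\[
\Bigl(\sum_{i\in I}A_i\Bigr)\cap B
=\sum_{J\text{ finite}}\Bigl(\Bigl(\sum_{i\in J}A_i\Bigr)\cap B\Bigr).
\]
The right side equals $\sum_i(A_i\cap B)$ because the family is directed. This is \eqref{ab5}, so $\cH$ is a Grothendieck category.

\medskip\noindent
\textbf{$(2)\Rightarrow(3)$.}
Let $(F_i)$ be a direct system in $\cF$ with direct limit $L$ in $\cG$, and put $P=\bigoplus_iF_i$. By (D), there is an exact sequence $0\to R\to P\to L\to0$ in $\cG$ in which $R$ is a directed union of direct summands $R_j$ of $P$. By (A), the objects $P$, $R$ and $R_j$ lie in $\cF$. For $M\in\cH\subseteq\cD^{\ge-1}(\cG)$ we have natural isomorphisms
\[
\Hom_\cH(R[1],M)\cong\Hom_\cG(R,H^{-1}M)
\cong\varprojlim\Hom_\cG(R_j,H^{-1}M)
\cong\varprojlim\Hom_\cH(R_j[1],M).
\]
So $R[1]\to P[1]$ is the direct limit in $\cH$ of the split monomorphisms $R_j[1]\to P[1]$. By (2) it is a monomorphism. By (B) its cone $L[1]$ lies in $\cH$, which means that $L\in\cF$.
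\end{proof}

\begin{remark}
The appeal to (E) for $\cH$ can be replaced by a few lines. Let $(X_i)\to(Y_i)$ be a monomorphism of direct systems in $\cH$. By \eqref{fin}, coproducts of monomorphisms are monomorphisms, so $X=\bigoplus X_i$ is a subobject of $Y=\bigoplus Y_i$. Write $R^X,R^X_j$ and $R^Y,R^Y_j$ for the subobjects in (D). Since $R^Y_j$ is the kernel of the natural map $Y\to Y_j\oplus\bigoplus_{i\not\le j}Y_i$, and likewise for $X$, we have $R_j^X=X\cap R_j^Y$. Summing over $j$ and using \eqref{ab5} gives $R^X=X\cap R^Y$. Hence $\varinjlim X_i=X/R^X\to Y/R^Y=\varinjlim Y_i$ is a monomorphism.
\end{remark}

\end{document}
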